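\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\oM}{\overline M}
\newcommand{\sT}{\mathsf T}
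\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Higgs bundles, isogenies and representations]{Higgs bundles, isogenies and representations\\ over the whole Hitchin base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bradlow and Schaposnik described how the isogenies onto $\SO(4,\C)$ and $\SO(6,\C)$ act on generic spectral data. We remove the genericity hypothesis, and replace the two isogenies by any irreducible representation of any connected reductive group. The associated Higgs bundle is built from spectral data on partial cameral covers, with twists and multiplicities given by Kostka--Foulkes polynomials. We also find exactly those weights whose spectral line bundle determines a regular Higgs bundle, up to a central twist, on every Hitchin fibre.
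\end{abstract}

\maketitle

A homomorphism of Lie groups turns Higgs bundles for one group into Higgs bundles for the other. On bundles this is just extension of structure group, but the effect on Hitchin's spectral data \cite{H1} is much less visible. Bradlow and Schaposnik worked it out for the exceptional isogenies
\[
\CI_2:\SL(2,\C)\times\SL(2,\C)\to\SO(4,\C),\qquad \CI_3:\SL(4,\C)\to\SO(6,\C).
\]
By \cite[Theorems 1 and 2]{BS}, on generic Hitchin fibres over a curve of genus $g$ both maps come from fibre products of spectral curves, and both have degree $2^{2g}$. In this paper we extend these statements to every fibre, and then to every representation.

Throughout, $\Sigma$ is a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$. The spectral data of a Higgs vector bundle $(E,\Phi)$ consists of the curve $\pi:S\to\Sigma$ defined by $\det(\eta-\Phi)=0$ and the sheaf $N$ on $S$ with $\pi_*(N,\eta)=(E,\Phi)$. For $\SO(2n,\C)$ one uses instead a curve $\hat S$ with an involution $\sigma$, which generically is the normalization of $S$ (see \S\ref{orth}). The curves may be singular, reducible or non-reduced, and the sheaves need not be locally free.

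\begin{theorem}\label{thmA}
Let $(S_1,N_1)$, $(S_2,N_2)$ be the spectral data of any two $\SL(2,\C)$-Higgs bundles, and $(S,N)$ that of any $\SL(4,\C)$-Higgs bundle.
\begin{enumerate}
\item The image under $\CI_2$ has spectral data $(S_1\times_\Sigma S_2,\,N_1\boxtimes N_2)$.
\item The image under $\CI_3$ has spectral data $(\hat S_6,\,(N\boxtimes N)_-)$. Here $\hat S_6$ is the symmetric quotient of the scheme residual to the diagonal in $S\times_\Sigma S$, and $(N\boxtimes N)_-$ is the sheaf of anti-invariant sections.
\item The new sheaf is invertible if and only if the given ones are. Over every point of the Hitchin base, both maps are exactly $2^{2g}$-to-one on invertible sheaves, even after the orthogonal structure is forgotten.
\item On a whole Hitchin fibre of the moduli space, either map is everywhere $2^{2g}$-to-one onto its image if and only if no connected unramified double cover of $\Sigma$ maps equivariantly to $(\hat S,\sigma)$ over $\Sigma$.
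\end{enumerate}
\end{theorem}

We obtain (1)--(3) from two general results. Let $G$ be a connected complex reductive group with Weyl group $W$, and $(P,\Phi)$ a $G$-Higgs bundle. Each dominant weight $\mu$ gives a finite flat cover $\pi_\mu:S_\mu\to\Sigma$ of degree $|W\mu|$, a section $\eta_\mu$ of $\pi_\mu^*K$, and a complex $\CL_\mu$ of sheaves on $S_\mu$ (see Section \ref{covers}). We call $(P,\Phi)$ \emph{regular} if $\Phi$ is a regular element of the Lie algebra at every point. In that case $\CL_\mu$ is a line bundle. Regular Higgs bundles exist over every point of the Hitchin base \cite{H2}. For $\GL(n,\C)$ they are those with $N$ invertible, and then $S_\mu$ and $\CL_\mu$ are given by fibre products and norms (see \S\ref{ext}).

Let $V_\lambda$ be the irreducible representation of highest weight $\lambda$. Write $m_\lambda^\mu(q)=\sum_i m^\mu_{\lambda,i}q^i$ for Lusztig's $q$-analogue of the multiplicity of $\mu$ in $V_\lambda$ \cite{Lus}, also called the Kostka--Foulkes polynomial.

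\begin{theorem}\label{thmB}
Let $(P,\Phi)$ be a $G$-Higgs bundle and $\lambda$ a dominant weight.
\begin{enumerate}
\item If $(P,\Phi)$ is regular, the associated bundle $P(V_\lambda)$ has a filtration by $\Phi$-invariant subbundles with
\[
\operatorname{gr}\big(P(V_\lambda),\Phi\big)\;\cong\;\bigoplus_{\mu\le\lambda}\ \bigoplus_{i\ge0}\big(\pi_{\mu*}\CL_\mu\otimes K^{-i},\,\eta_\mu\big)^{\oplus m^\mu_{\lambda,i}},
\]
where $\mu$ runs over dominant weights.
\item For arbitrary $(P,\Phi)$ the same holds in the derived category of the total space of $K$. That is, the spectral sheaf of $P(V_\lambda)$ is an iterated extension of the objects $\eta_{\mu*}\CL_\mu\otimes K^{-i}$, each occurring $m^\mu_{\lambda,i}$ times.
\item If $\lambda$ is minuscule, then $\CL_\lambda$ is always a sheaf, and $(P(V_\lambda),\Phi)=\pi_{\lambda*}(\CL_\lambda,\eta_\lambda)$.
\end{enumerate}
\end{theorem}

The second result generalizes the degree $2^{2g}$. Let $G$ be semisimple with centre $Z$, and put $Z_\lambda=\ker(\lambda|_Z)$. Let $\CR_a$ be the set of isomorphism classes of regular $G$-Higgs bundles over a point $a$ of the Hitchin base. Twisting by $H^1(\Sigma,Z_\lambda)$ acts on $\CR_a$ and does not change $\CL_\lambda$.

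\begin{theorem}\label{thmC}
For a dominant weight $\lambda$ of a semisimple group, the following are equivalent.
\begin{enumerate}
\item The differences $\lambda-w\lambda$, for $w\in W$, generate the root lattice.
\item For every $a$, the non-empty fibres of the map $\CR_a\to\Pic(S_\lambda)$, $(P,\Phi)\mapsto\CL_\lambda$, are the orbits of $H^1(\Sigma,Z_\lambda)$.
\end{enumerate}
When these hold the action is free, so the map is exactly $|Z_\lambda|^{2g}$-to-one for every $a$.
\end{theorem}

Condition (1) holds for exterior powers, for spin representations, and for the representations of $E_6$ and $E_7$ of dimensions $27$ and $56$. Regularity cannot be dropped from Theorem \ref{thmB}(1) or from Theorem \ref{thmC} (Remarks \ref{sharp1} and \ref{sharp2}). Theorem \ref{thmB} determines the graded pieces. The extensions between them are pulled back from a universal one, which we do not make explicit, although for $\GL(n,\C)$ the spectral sheaf itself is described in Remark \ref{schur}.

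Several extensions of \cite{BS} are known. Franco and Jardim \cite[\S4]{FJ} treat tensor products when the spectral curves are reduced. Bradlow, Branco and Schaposnik \cite{BBS} study $\CI_2$ on certain singular fibres which meet the non-split real forms. Both overlap with Theorem \ref{thmA}(1), the easiest part of that theorem. Mukhopadhyay and Wentworth \cite{MW} describe the generic fibres for spin groups.

The curves $S_\mu$ are due to Donagi \cite{Don}, who related the case of $\CI_3$ to Recillas' trigonal construction. For regular Higgs bundles the line bundles $\CL_\mu$ belong to the abelianization of Donagi and Gaitsgory \cite{DG}. For smooth cameral covers, Scognamillo \cite{Sco} studied how far the line bundles of all the weights together determine a Higgs bundle, and Lange and Pauly \cite{LP} studied evaluation at one weight. Theorem \ref{thmC} uses one weight and allows any cover.

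On the Lie-theoretic side, the minuscule case of Theorem \ref{thmB} for regular elements goes back to Friedman and Morgan \cite{FM}, who also have partial results for quasi-minuscule weights. See also Panyushev \cite{Pan}, and Hausel \cite{Hau}, whose big algebras attach a different cover to each representation. Our filtration comes from a BGG reciprocity argument on the Lie algebra. It is the counterpart of results of Bezrukavnikov \cite{Bez} and Minn-Thu-Aye on the nilpotent cone, surveyed in \cite{Ach}. Its shape is also suggested by the filtration by orbits of the equivariant intersection cohomology of affine Schubert varieties (compare \cite{Lus,BF,Hau}).

Section \ref{covers} sets up the spectral data, and Section \ref{reps} proves Theorem \ref{thmB}. Section \ref{products} translates it into fibre products and treats $\CI_2$ and $\CI_3$. In Section \ref{maps} we prove Theorem \ref{thmC} and pass to the moduli spaces.

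\section{Higgs bundles and spectral covers}\label{covers}

A $G$-Higgs bundle is a holomorphic principal $G$-bundle $P$ with a section $\Phi$ of $P(\fg)\otimes K$. No stability condition is imposed before \S\ref{moduli}.

Fix a maximal torus $T$ and a Borel subgroup $B\supset T$ whose roots are the negative ones. We write $\mu\le\lambda$ if $\lambda-\mu$ is a sum of positive roots. A dominant weight is \emph{minuscule} if it is minimal among dominant weights. Put $A=\C[\fg]$, $R_0=A^G=\C[\ft]^W$ and $\fc=\operatorname{Spec}R_0$. We use the following standard facts (see \cite{Kos}).
\begin{itemize}
\item The map $\fg\to\fc$ is flat. Its zero fibre is the nilpotent cone, which is reduced and normal.
\item The map $\fg^\reg\to\fc$ is smooth and surjective, and its fibres are single orbits. The gradients of homogeneous generators of $R_0$ form a basis of the centralizer $\fg_x$ at each regular $x$.
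\item A regular $x$ lies in finitely many Borel subalgebras. Its centralizer $G_x$ is the product of a unipotent group and the centre of $G_{x_s}$, where $x_s$ is the semisimple part of $x$.
\end{itemize}

\subsection{The Hitchin base and the curves $S_\mu$}
For a variety $X$ with a $\C^*$-action, let $X_K\to\Sigma$ be the bundle with fibre $X$ associated to $K$. The Hitchin base $\CA_G$ is the space of sections of $\fc_K$, and a Higgs bundle determines a point $a\in\CA_G$.

Let $\mu$ be dominant with stabilizer $W_\mu$. Then $R_\mu=\C[\ft]^{W_\mu}$ is a graded polynomial ring, free of rank $|W\mu|$ over $R_0$. Using the section $a$, define
\[
S_\mu=\Sigma\times_{\fc_K}(\ft/W_\mu)_K .
\]
The linear function $\mu\in R_\mu$ gives $\eta_\mu$, which we also view as a map from $S_\mu$ to the total space of $K$. A homogeneous $R_0$-basis of $R_\mu$ with degrees $d_j$ gives
\begin{equation}\label{split}
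\pi_{\mu*}\CO_{S_\mu}=\bigoplus_jK^{-d_j}.
\end{equation}
Exactly one $d_j$ is zero, so $H^0(S_\mu,\CO)=\C$.

\subsection{Spectral data for $G$-Higgs bundles}
Let $Q_\mu\supset B$ be the parabolic subgroup with Weyl group $W_\mu$. Let $\CO(\mu)=G\times_{Q_\mu}\C_\mu$, a line bundle on $G/Q_\mu$ whose space of sections is $V_\mu$. We keep this notation for its pull-backs. The smooth variety
\[
Y_\mu=G\times_{Q_\mu}\mathfrak q_\mu\subset G/Q_\mu\times\fg
\]
is the zero scheme of the infinitesimal action, viewed as a section of the pull-back of $T(G/Q_\mu)$. It has the expected codimension. Projection to the Levi factor of $\mathfrak q_\mu$, followed by its adjoint quotient, gives a flat $G$-invariant map $Y_\mu\to\ft/W_\mu$.

\begin{lemma}\label{regiso}
The map $Y_\mu\to\fg\times_\fc\ft/W_\mu$ is an isomorphism over $\fg^\reg$.
\end{lemma}

\begin{proof}
Over $\fg^\reg$ the map is proper with finite fibres, and the target is smooth. It is an isomorphism over the regular semisimple locus, which is dense on both sides. Apply Zariski's main theorem.
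\end{proof}

Set $M_\mu=H^0(Y_\mu,\CO(\mu))$. This is a graded $G$-equivariant module over $A\otimes_{R_0}R_\mu$, finitely generated over $A$. A Higgs bundle is a map $\Sigma\to[\fg/G\times\C^*]$, under which $V\otimes A(-i)$ pulls back to $P(V)\otimes K^{-i}$. By base change it gives a map
\[
S_\mu\to[(\fg\times_\fc\ft/W_\mu)/G\times\C^*].
\]

\begin{definition}\label{defL}
The complex $\CL_\mu$ is the derived pull-back of $M_\mu$ along this map.
\end{definition}

Since $A\otimes_{R_0}R_\mu$ is free over $A$, the direct image $\pi_{\mu*}\CL_\mu$ is the derived pull-back to $\Sigma$ of the $A$-module $M_\mu$. In particular $\CL_\mu$ is bounded. If $(P,\Phi)$ is regular, Lemma \ref{regiso} identifies $S_\mu$ with the subscheme of $P/Q_\mu$ fixed by $\Phi$, and $\CL_\mu$ with the restriction of $\CO(\mu)$.

\begin{remark}\label{isog}
If $G\to G'$ is an isogeny and $\mu$ is a weight of $G'$, then $Y_\mu$ and $\CO(\mu)$ are the same for both groups. So a Higgs bundle and its image have the same $(S_\mu,\CL_\mu)$.
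\end{remark}

\section{Representations and induced maps}\label{reps}

We prove Theorem \ref{thmB} by filtering $V_\lambda\otimes A$. Let $\mathfrak n$ be the nilradical of $\fb$, and set $\oM_\mu=H^0(G\times_B\mathfrak n,\CO(\mu))$. For dominant $\mu$, Broer \cite{Bro} proved that
\begin{equation}\label{broer}
H^j(G\times_B\mathfrak n,\CO(\mu))=0\qquad(j>0).
\end{equation}
The Euler characteristic formula of Hesselink and Brylinski (see \cite{Bry,Bro}) then reads
\begin{equation}\label{mult}
\sum_i\dim\Hom_G\big(V_\lambda,(\oM_\mu)_i\big)\,q^i=m_\lambda^\mu(q).
\end{equation}
Recall that $m_\lambda^\mu=0$ unless $\mu\le\lambda$, that $m_\lambda^\lambda=1$, and that $m_{\lambda^*}^{\mu^*}=m_\lambda^\mu$, where $V_{\lambda^*}=V_\lambda^*$.

We also use Nakayama's lemma in the following form, obtained from a minimal free resolution. Let $R$ be a positively graded polynomial ring, and $U$ a bounded complex of graded $R$-modules whose cohomology vanishes in sufficiently negative internal degrees. If $U\otimes_R^L\C$ lies in cohomological degree zero, then so does $U$, and $H^0(U)$ is free.

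\subsection{The modules $M_\mu$}

\begin{lemma}\label{free}
The higher cohomology of $\CO(\mu)$ on $Y_\mu$ vanishes. The module $M_\mu$ is free over $R_\mu$, and $M_\mu\otimes_{R_\mu}\C=\oM_\mu$. In particular, $V_\kappa$ occurs in $M_\mu$ only if $\kappa\ge\mu$.
\end{lemma}

\begin{proof}
Let $Y_\mu^0$ be the zero fibre of the flat map $Y_\mu\to\ft/W_\mu$. Locally over $G/Q_\mu$, the natural map $f:G\times_B\mathfrak n\to Y_\mu^0$ is the product of a smooth variety with the Springer resolution for the Levi factor. Normality of its nilpotent cone and \eqref{broer} for its zero weight give $Rf_*\CO=\CO$. Hence
\[
R\Gamma(Y_\mu,\CO(\mu))\otimes^L_{R_\mu}\C=R\Gamma(Y_\mu^0,\CO(\mu))=R\Gamma(G\times_B\mathfrak n,\CO(\mu))=\oM_\mu .
\]
Now apply Nakayama's lemma and \eqref{mult}.
\end{proof}

\begin{lemma}\label{resol}
The minimal equivariant free resolution of $M_\mu$ over $A$ begins with $V_\mu\otimes A$. Its other terms are sums of modules $V_\kappa\otimes A(-i)$ with $\kappa<\mu$. The minimal resolution of $\oM_\mu$ involves only $\kappa\le\mu$.
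\end{lemma}

\begin{proof}
The Koszul resolution of $\CO_{Y_\mu}$ has terms $\Omega^p_{G/Q_\mu}\otimes A(-p)$, and its differentials vanish over $0\in\fg$. By the vanishing in Lemma \ref{free},
\begin{equation}\label{tor}
\Tor_j^A(M_\mu,\C)=\bigoplus_pH^{p-j}(G/Q_\mu,\Omega^p\otimes\CO(\mu)).
\end{equation}
The term $p=0$ contributes $V_\mu$, with $j=0$ and internal degree zero.

Let $p>0$, and compute the cohomology on $G/B$. There the pull-back of $\Omega^p\otimes\CO(\mu)$ is filtered by line bundles $\CO(\mu-\delta)$, where $\delta$ is a sum of $p$ distinct positive roots, none orthogonal to $\mu$. Thus $(\mu,\delta)>0$ for a $W$-invariant inner product. Let $\rho$ be half the sum of the positive roots. By Bott's theorem, such a line bundle contributes $V_\kappa$ only if
\[
\kappa+\rho=w\mu+w(\rho-\delta)\quad\text{for some }w\in W.
\]
Now $w\mu\le\mu$. Also $w(\rho-\delta)$ has the form $\frac12\sum_{\alpha>0}\pm\alpha$, so it is at most $\rho$. Hence $\kappa\le\mu$. Equality would force $w\mu=\mu$ and $\delta=\rho-w^{-1}\rho$, and then $(\mu,\delta)=0$. So $\kappa<\mu$.

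Such a $V_\kappa$ cannot occur in $\Tor_0$, which is a quotient of $M_\mu$. This proves the claims about $M_\mu$. Finally, the Koszul complex on the generators of $R_\mu$ resolves $\oM_\mu$ by sums of shifts of $M_\mu$, which gives the last claim.
\end{proof}

\subsection{The universal filtration}

\begin{proposition}\label{filt}
The graded equivariant $A$-module $V_\lambda\otimes A$ has a finite filtration whose successive quotients are the $M_\mu(-i)$, each occurring $m^\mu_{\lambda,i}$ times.
\end{proposition}

\begin{proof}
We work in the bounded derived category of finitely generated graded equivariant $A$-modules. Every object $X$ is represented by a finite complex of sums of the projective modules $V_\kappa\otimes A(-i)$. For dominant $\nu$ put
\[
\sT_\nu(X)=(X\otimes_A^L\oM_{\nu^*})^G .
\]
By \eqref{mult}, $\sT_\nu(V_\kappa\otimes A)$ lies in cohomological degree zero and has Poincar\'e polynomial $m_\kappa^\nu(q)$. Thus $d(X)=\sum_\nu\dim H^*\sT_\nu(X)$ is finite for every $X$.

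Resolving $M_\mu$ as in Lemma \ref{resol} shows that $\sT_\mu(M_\mu)=\C$, and that $\sT_\nu(M_\mu)=0$ unless $\nu\le\mu$. If we resolve $\oM_{\nu^*}$ instead, we get a complex made of the spaces $\Hom_G(V_\kappa,M_\mu)$ with $\kappa\le\nu$. By Lemma \ref{free} these vanish unless $\mu\le\nu$. Therefore
\begin{equation}\label{orthog}
\sT_\mu(M_\mu)=\C,\qquad\sT_\nu(M_\mu)=0\quad(\nu\ne\mu).
\end{equation}

It suffices to prove the following claim. \emph{If every $\sT_\nu(X)$ lies in cohomological degree zero, then $X$ is a module, filtered by the $M_\mu(-i)$ with multiplicities $\dim\sT_\mu(X)_i$.} We use induction on $d(X)$.

Suppose $X\ne0$. Choose $\mu$ minimal such that $V_\mu$ occurs in $H^*(X)$, and put $U=\Hom_G(V_\mu,X)$. By Lemma \ref{resol} and minimality, the surjections $V_\mu\otimes A\to M_\mu$ and $V_\mu^*\otimes A\to M_{\mu^*}$ induce quasi-isomorphisms
\[
R\Hom_A(M_\mu,X)^G\xrightarrow{\ \sim\ }U\xrightarrow{\ \sim\ }(X\otimes_A^LM_{\mu^*})^G .
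\]
The last term is a complex of graded $R_{\mu^*}$-modules. By Lemma \ref{free}, applying $\otimes^L_{R_{\mu^*}}\C$ to it gives $\sT_\mu(X)$. Nakayama's lemma shows that $U$ lies in cohomological degree zero, that it surjects onto $\sT_\mu(X)$, and that $\sT_\mu(X)\ne0$. In particular $d(X)=0$ only for $X=0$.

Lift a homogeneous basis of $\sT_\mu(X)$ to elements $u_j\in H^0(U)$ of degrees $i_j$. By the first quasi-isomorphism they define a morphism $f:\bigoplus_jM_\mu(-i_j)\to X$. The map $\sT_\mu(f)$ sends the generator of the $j$th summand to the class of $u_j$, so it is an isomorphism. By \eqref{orthog}, the cone $X'$ of $f$ satisfies $\sT_\mu(X')=0$ and $\sT_\nu(X')=\sT_\nu(X)$ for $\nu\ne\mu$. The claim holds for $X'$ by induction. The long exact sequence of cohomology then shows that $X$ is a module, and that
\[
0\to\bigoplus_jM_\mu(-i_j)\to X\to X'\to0
\]
is exact. This proves the claim for $X$.
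\end{proof}

\subsection{The induced map on spectral data}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\xi_j$ be a basis of $\fg$ with dual coordinates $x_j\in A$. The operator $\theta=\sum x_j\xi_j$ acts on every equivariant $A$-module. It is $A$-linear because $[x,x]=0$, and it commutes with all equivariant module maps. On $V_\lambda\otimes A$ it is the tautological action of $x\in\fg$, which pulls back to $\Phi$. On $M_\mu$ it is multiplication by $\mu\in R_\mu$. Indeed, $x$ fixes each point of $Y_\mu$ above it, and acts on the fibre of $\CO(\mu)$ by the value of that function.

So Proposition \ref{filt} gives a filtration of $A[\eta]$-modules, with $\eta$ acting by $\theta$. Take its derived pull-back to the total space of $K$. Since $A[\eta]$ and $A\otimes_{R_0}R_\mu$ are both flat over $A$, the pull-back of $M_\mu(-i)$ is $\eta_{\mu*}\CL_\mu\otimes K^{-i}$. This proves (2).

Over $\fg^\reg$ all the $M_\mu$ are locally free, by Lemma \ref{regiso}. For a regular Higgs bundle the filtration therefore pulls back to a filtration by subbundles, which proves (1).

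If $\lambda$ is minuscule, Lemma \ref{resol} gives $M_\lambda=V_\lambda\otimes A$. Hence $\pi_{\lambda*}\CL_\lambda=P(V_\lambda)$, and $\CL_\lambda$ is a sheaf because $\pi_\lambda$ is finite. This proves (3).
\end{proof}

\begin{remark}\label{diag}
For minuscule $\lambda$, each $\phi\in R_\lambda$ acts on $V_\lambda\otimes A$ through an equivariant polynomial map $\fg\to\operatorname{End}V_\lambda$. The fibre of $Y_\lambda$ over a regular $t\in\ft$ consists of the points $w^{-1}Q_\lambda$. So at $t$ the element $\phi$ acts on the line of weight $w^{-1}\lambda$ by $\phi(wt)$. By density this rule determines the action, and identities involving the action can be checked on $\ft$.
\end{remark}

\begin{remark}\label{sharp1}
Complexes are needed in Theorem \ref{thmB}(2). For $G=\SL(3,\C)$ and $V_\mu=\Sym^3\C^3$, formula \eqref{tor} gives $\Tor_2^A(M_\mu,\C)=H^0(\mathbb P^2,\Omega^2(3))\ne0$. A sheaf on a smooth curve has no $\Tor_2$. So $\CL_\mu$ fails to be a sheaf as soon as $\Phi$ vanishes at one point.
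\end{remark}

\section{Fibre products and the exceptional isogenies}\label{products}

\subsection{Exterior powers}\label{ext}
Let $(E,\Phi)$ have rank $n$, characteristic polynomial $F$ and spectral data $(S,N)$. Let $\omega_k$ be the highest weight of $\Lambda^k\C^n$, which is minuscule. The space $\ft/W_{\omega_k}$ consists of pairs of monic polynomials of degrees $k$ and $n-k$. So $S^{[k]}:=S_{\omega_k}$ parametrizes factorizations $F=ff'$ with $f$ monic of degree $k$. In other words, it is the relative Hilbert scheme of $k$ points of $S\to\Sigma$.

Let $C_k=\{f(\eta)=0\}\subset S\times_\Sigma S^{[k]}$, with projections $p:C_k\to S$ and $r:C_k\to S^{[k]}$. The map $r$ is finite and flat of degree $k$. Let $S^{(k)}$ be the quotient of the $k$-fold fibre power of $S$ by $\mathfrak S_k$, and let $(N^{\boxtimes k})_-$ be the sheaf on $S^{(k)}$ of anti-invariant sections of $N^{\boxtimes k}$.

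\begin{proposition}\label{wedge}
Let $1\le k\le n-1$. The curve $S^{[k]}$ is a closed subscheme of $S^{(k)}$, and $\CL_{\omega_k}=(N^{\boxtimes k})_-$. This sheaf is invertible on $S^{[k]}$ if and only if $N$ is invertible on $S$. In that case
\begin{equation}\label{norm}
\CL_{\omega_k}=\Nm_r(p^*N)\otimes K^{-k(k-1)/2}.
\end{equation}
\end{proposition}

\begin{proof}
Take $F$ to be the universal polynomial over $R_0$. The homomorphism
\[
\big(R_0[\eta_1,\dots,\eta_k]/(F(\eta_1),\dots,F(\eta_k))\big)^{\mathfrak S_k}\to R_{\omega_k},\qquad\eta_i\mapsto t_i,
\]
is surjective, since its image contains the coefficients of $f=\prod_{i\le k}(\eta-t_i)$ and hence those of $F/f$. In characteristic zero, taking invariants commutes with base change. This gives the closed embedding.

The direct image of $(N^{\boxtimes k})_-$ is $\Lambda^kE\subset E^{\otimes k}$, where $\eta_i$ acts by $\Phi$ on the $i$th factor. For a diagonal matrix $t$, a symmetric polynomial in the $\eta_i$ acts on $e_{i_1}\wedge\dots\wedge e_{i_k}$ by its value at $(t_{i_1},\dots,t_{i_k})$. By Remark \ref{diag}, this action factors through $R_{\omega_k}$ for every matrix, and it is the action defining $\CL_{\omega_k}$.

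The sheaf $N$ is invertible exactly when $\Phi$ has a cyclic vector at every point, that is, when $\Phi$ is regular. In that case $r_*p^*N=E/f(\Phi)E$ is a locally free invariant quotient of the pull-back of $E$, with characteristic polynomial $f$. So it is the tautological quotient under Lemma \ref{regiso}, and $\CL_{\omega_k}$ is its determinant. As $r_*\CO=\bigoplus_{j<k}K^{-j}$, we get \eqref{norm}.

Conversely, suppose that $\CL_{\omega_k}$ is invertible, and let $x$ be a value of $\Phi$. Then $\Lambda^k\C^n$ is free of rank one over a commutative algebra which commutes with the centralizer of $x$ in $\mathfrak{sl}_n$. This centralizer acts faithfully, so it is abelian. Hence $x$ does not have two Jordan blocks with the same eigenvalue, and so it is regular.
\end{proof}

\begin{remark}\label{schur}
For any partition $\mu$, the curve $S_\mu$ parametrizes factorizations of $F$ whose degrees are the multiplicities of the entries of $\mu$. If $N$ is invertible, then $\CL_\mu$ is the product of the pull-backs of the $\CL_{\omega_k}^{\mu_k-\mu_{k+1}}$, with $\CL_{\omega_n}=\det E$. This makes Theorem \ref{thmB}(1) explicit. For example, if $n\ge3$ the graded pieces of $\Sym^3E$ are $\pi_*N^3$, the direct image of $(N^2\boxtimes N)\otimes K^{-2}$ from $C_2\subset S\times_\Sigma S$, and $\Lambda^3E\otimes K^{-3}$.

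For arbitrary $N$, Schur--Weyl duality also describes the spectral sheaf of a Schur functor of $E$ itself. One applies a Young symmetrizer to the direct image of $N^{\boxtimes k}$ on $S^{(k)}$, and pushes forward by $\sum\eta_i$.
\end{remark}

\subsection{Spectral data for $\SO(2n,\C)$-Higgs bundles}\label{orth}
For $n\ge2$ the standard representation has the minuscule highest weight $t_1$. Write
\[
\det(\eta-\Phi)=\eta^{2n}+b_1\eta^{2n-2}+\dots+b_{n-1}\eta^2+(-1)^n\mathrm{pf}^2,
\]
where $\mathrm{pf}=t_1\cdots t_n$ on $\ft$. The ring $R_{t_1}$ is generated over $R_0$ by $x=t_1$ and $y=t_2\cdots t_n$. The curve $\hat S:=S_{t_1}$ is given in $K\oplus K^{n-1}$ by
\[
xy=\mathrm{pf},\qquad x^{2n-2}+b_1x^{2n-4}+\dots+b_{n-1}+(-1)^ny^2=0 .
\]
Up to sign conventions this is the cover of \cite[\S3.4]{HN}. Generically it is the normalized spectral curve of \cite{H1}.

By the spectral data of an arbitrary $\SO(2n,\C)$-Higgs bundle we mean $(\hat S,\CL_{t_1})$. By Theorem \ref{thmB}(3), its direct image is the underlying Higgs vector bundle. Generically $\CL_{t_1}$ is therefore the line bundle used in \cite{BS}, twisted by a square root of the relative canonical bundle.

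Let $\sigma(x,y)=(-x,-y)$. The orthogonal form pairs opposite weights, so Remark \ref{diag} gives
\begin{equation}\label{adjoint}
(\phi u,v)=(u,\sigma^*(\phi)v)\qquad\text{for }\phi\in\CO_{\hat S}.
\end{equation}
By duality for finite flat maps, the form is then an isomorphism $\sigma^*\CL_{t_1}\cong\mathcal Hom(\CL_{t_1},\omega_{\hat S/\Sigma})$. This is the Prym condition on an arbitrary fibre.

\subsection{The rank 2 isogeny}
Under $\CI_2$ the weight $t_1$ becomes $\lambda=(\omega_1,\omega_1)$. Its stabilizer is trivial, so $R_\lambda=\C[\eta_1,\eta_2]$ and $S_\lambda=S_1\times_\Sigma S_2$. The involution $\sigma$ changes the sign of both coordinates. By Remark \ref{diag}, $\eta_1$ and $\eta_2$ act on $E_1\otimes E_2$ by $\Phi_1\otimes1$ and $1\otimes\Phi_2$. Hence $\CL_\lambda=N_1\boxtimes N_2$. With Remark \ref{isog}, this proves Theorem \ref{thmA}(1).

If the $N_i$ are invertible, so is $N_1\boxtimes N_2$. The converse follows from the centralizer argument in Proposition \ref{wedge}, since $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ acts faithfully on $\C^2\otimes\C^2$.

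\subsection{The rank 3 isogeny}
Under $\CI_3$ the weight $t_1$ becomes $\omega_2$, so $\hat S=S^{[2]}$. Write
\[
F=\eta^4+a_2\eta^2+a_3\eta+a_4=(\eta^2-x\eta+v)(\eta^2+x\eta+v'),\qquad y=v-v'.
\]
Then this curve has equations $xy=a_3$ and $y^2=(x^2+a_2)^2-4a_4$, and $\sigma$ exchanges the two factors.

The double cover $C_2\to S^{[2]}$ parametrizes factorizations $F=(\eta-\eta_1)(\eta-\eta_2)f'$. It is thus the subscheme of $S\times_\Sigma S$ defined by
\[
\frac{F(\eta_1)-F(\eta_2)}{\eta_1-\eta_2}=0,
\]
which is the scheme residual to the diagonal. Its covering involution exchanges $\eta_1$ and $\eta_2$. So $S^{[2]}=\hat S_6$, and Theorem \ref{thmA}(2) follows from Proposition \ref{wedge} and Remark \ref{isog}. We have now also proved the first sentence of Theorem \ref{thmA}(3).

If $N=L\otimes K^{3/2}$ is invertible, then \eqref{norm} gives $\CL_{\omega_2}=\Nm_r(p^*L)\otimes K^2$. For generic $S$, the first factor is the line bundle called $\CI_3(L)$ in \cite{BS}.

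\subsection{The restriction to $\SL(4,\R)$}
Suppose that $E$ has an oriented orthogonal structure for which $\Phi$ is symmetric. Then $\CO_{\hat S_6}$ acts by symmetric operators for the induced form on $\Lambda^2E$, since it acts by polynomials in $\Phi\otimes1$ and $1\otimes\Phi$. The Hodge star compares this form with the wedge product, so \eqref{adjoint} gives $*\circ\phi=\sigma^*(\phi)\circ *$.

Thus, on every fibre, $*$ is a lift of $\sigma$ to $(N\boxtimes N)_-$. The summands $\Lambda^2_\pm E$ of the $\SO_0(3,3)$-Higgs bundle in \cite[Theorem 2]{BS} are the direct images of its invariant and anti-invariant parts.

\section{Maps between Hitchin fibres and moduli spaces}\label{maps}

From now on $G$ is semisimple. Call $\lambda$ \emph{primitive} if it satisfies Theorem \ref{thmC}(1). For a root $\alpha$, let $m_\alpha$ be the greatest common divisor of the numbers $\langle\nu,\alpha^\vee\rangle$, $\nu\in W\lambda$. Since $\nu-s_\alpha\nu=\langle\nu,\alpha^\vee\rangle\alpha$, the differences $\lambda-w\lambda$ generate $\bigoplus_{\alpha\text{ simple}}\Z m_\alpha\alpha$. So $\lambda$ is primitive if and only if $m_\alpha=1$ for every root $\alpha$.

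\subsection{The action of the centralizers}
For regular $x\in\fg$, let $\CB_x$ be the coordinate ring of the fibre of $\ft/W_\lambda\to\fc$ over the image of $x$. By Lemma \ref{regiso}, $G_x$ acts trivially on the fibre of $Y_\lambda$ over $x$. It therefore acts on $\CO(\lambda)$ there through a homomorphism $\chi:G_x\to\CB_x^\times$. The closed subgroup $I_x=\C^*\cdot\chi(G_x)$ depends only on the image of $x$ in $\fc$. Subscripts $s$ and $u$ denote semisimple and unipotent parts.

Let $D$ be the torus of functions $W\lambda\to\C^*$. Let $D_0$ be the subtorus of functions $\nu\mapsto b\,\nu(\tau)$, with $b\in\C^*$ and $\tau\in T$. If $t\in\ft$ has the same image in $\fc$ as $x$, define
\[
\ev_t(\beta)(w^{-1}\lambda)=\beta(wt)\qquad(\beta\in\CB_x).
\]
The function $\ev_t(\beta)$ on $W\lambda$ determines $\beta_s$. It is invariant under $s_\alpha$ whenever $\alpha(t)=0$.

After conjugation we may take $x=t+e$, with $e\in\fb\cap\fg_t$ regular nilpotent in $\fg_t$. Then $G_x$ is the product of a unipotent group and
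\[
T_t=\{\tau\in T:\ \alpha(\tau)=1\text{ whenever }\alpha(t)=0\}.
\]
Each coset in $W/W_t$ contains a $w$ with $x\in w^{-1}\fb$. The point $(w^{-1}Q_\lambda,x)$ lies over $wt$, and $\tau\in T_t$ acts on the fibre of $\CO(\lambda)$ there by $(w^{-1}\lambda)(\tau)$. Since $W_t$ fixes $T_t$, we obtain
\begin{equation}\label{ev}
\ev_t(\chi(\tau))(\nu)=\nu(\tau)\qquad(\tau\in T_t,\ \nu\in W\lambda).
\end{equation}
In particular $\ev_t(I_x)\subset D_0$.

\begin{lemma}\label{cent}
Let $\lambda$ be primitive.
\begin{enumerate}
\item If $\ev_t(\beta)\in D_0$, then $\beta_s\in I_x$. If $\ev_t(\beta)\in\Lie D_0$, then $\beta_s\in\Lie I_x$.
\item Let $(P,\Phi)$ be regular and put $\CB=\pi_{\lambda*}\CO$. The map $(b,\xi)\mapsto b+d\chi(\xi)$ identifies $\CO\oplus\ker(\operatorname{ad}\Phi)$ with a subbundle $\CB'\subset\CB$ whose fibres are the spaces $\Lie I_x$. Moreover $H^0(\Sigma,\CB/\CB')=0$.
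\item An element of $G_x$ whose image under $\chi$ is a scalar lies in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\ev_t(\beta)(\nu)=b\,\nu(\tau)$. If $\alpha(t)=0$, invariance under $s_\alpha$ gives $\alpha(\tau)^{m_\alpha}=1$. So $\tau\in T_t$, and $\beta_s=b\chi(\tau)$ by \eqref{ev}. The additive statement is proved in the same way.

(2) Let $p_1,\dots,p_l$ be homogeneous generators of $R_0$, and identify $\ft$ with $\ft^*$ by the Killing form. The invariant function $d\chi(\nabla p_i)$ on the regular part of $Y_\lambda$ takes the value $\lambda(\nabla p_i(t))$ at $(Q_\lambda,t)$, for regular $t\in\ft$. By density it equals $\partial_\lambda p_i\in R_\lambda$, which has positive degree.

By Solomon's theorem \cite{Sol}, the $dp_i$ form an $R_0$-basis of $\Hom_W(\ft,\C[\ft])$. They therefore form a basis of $\Hom_W(\ft,\C[\ft]\otimes_{R_0}\C)$. Evaluation at $\lambda$ is injective on this space, because $W\lambda$ spans $\ft$. Hence $1,\partial_\lambda p_1,\dots,\partial_\lambda p_l$ are linearly independent in $R_\lambda\otimes_{R_0}\C$, and extend to a homogeneous $R_0$-basis of $R_\lambda$. By \eqref{split}, $\CB'$ is a direct summand of $\CB$, and $\CB/\CB'$ is a sum of negative powers of $K$.

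(3) The unipotent part of the element is trivial, because $d\chi$ is injective by the proof of (2). By \eqref{ev}, all $\nu\in W\lambda$ agree on its semisimple part. So every root is trivial on it.
\end{proof}

\subsection{The degree of the induced map}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\lambda$ be primitive. Take $(P,\Phi)$ and $(P',\Phi')$ in $\CR_a$, with an isomorphism $f:\CL_\lambda\to\CL'_\lambda$. We work in the analytic topology.

A \emph{chart} is a local isomorphism $\psi:(P,\Phi)\to(P',\Phi')$ together with a nowhere zero holomorphic function $b$. It defines a local unit $\beta$ of $\CB$ by $f=\beta\,b\,\psi_*$. The action map $G\times\fg^\reg\to\fg^\reg\times_\fc\fg^\reg$ is smooth and surjective. So charts exist near any $z\in\Sigma$, and their value at $z$ can be prescribed. As the chart varies, $\beta(z)$ runs through one coset of $I_z:=I_{\Phi(z)}$. We shall find charts with $\beta=1$.

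\emph{Step 1: the semisimple part.} Let $\Sigma'$ be the normalization of a reduced irreducible component of $\Sigma\times_{\fc_K}\ft_K$. It is a compact connected curve which surjects onto $\Sigma$, and it carries a tautological section $t$ of the pull-back of $\ft\otimes K$. The class of $\ev_t(\beta)$ in the torus $D/D_0$ does not depend on the chart. It is holomorphic on $\Sigma'$, hence constant. Let $c\in D$ represent it.

For each simple root $\alpha$, the section $\alpha(t)$ vanishes somewhere on $\Sigma'$, since $\deg K>0$. So $c$ is the product of an $s_\alpha$-invariant function and an element of $D_0$. This gives $c_\alpha\in\C^*$ with
\[
c(\nu)/c(s_\alpha\nu)=c_\alpha^{\langle\nu,\alpha^\vee\rangle}\qquad(\nu\in W\lambda).
\]
Choose $\tau\in T$ with $\alpha(\tau)=c_\alpha$ for all simple $\alpha$. Then $c(\nu)/\nu(\tau)$ is $W$-invariant, hence constant, and so $c\in D_0$. By Lemma \ref{cent}(1), $\beta(z)_s\in I_z$ for every $z$ and every chart.

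\emph{Step 2: the unipotent part.} The class $\ell(z)$ of $\log\beta(z)_u$ in the fibre of $\CB/\CB'$ does not depend on the chart. We show that it is holomorphic in $z$.

Given $z_0$, Step 1 provides a chart with $\beta(z_0)$ unipotent. The series $\log\beta=-\sum_{j\ge1}(1-\beta)^j/j$ then converges near $z_0$ to a holomorphic section of $\CB$. Its nilpotent part at $z$ is $\log\beta(z)_u$. For $z$ close to $z_0$, the function $\ev_t(\log\beta(z))$ is small and its exponential lies in the closed subgroup $D_0$. So it lies in $\Lie D_0$. By Lemma \ref{cent}(1), the semisimple part of $\log\beta(z)$ lies in $\Lie I_z$. Hence $\ell$ agrees near $z_0$ with the class of $\log\beta$, and is holomorphic.

By Lemma \ref{cent}(2), $\ell=0$. Thus $\log\beta=b'+d\chi(\xi)$ for a holomorphic function $b'$ and a holomorphic section $\xi$ of $\ker(\operatorname{ad}\Phi)$. The chart $(\psi\circ\exp\xi,\,be^{b'})$ has $\beta=1$.

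\emph{Step 3: gluing.} We now have $f=b_i\psi_{i*}$ on a cover of $\Sigma$ by discs. By Lemma \ref{cent}(3), $\tau_{ij}=\psi_j^{-1}\psi_i$ takes values in $Z$, and $\lambda(\tau_{ij})=b_j/b_i$. If the cyclic group $\lambda(Z)$ has order $e$, the functions $b_i^e$ glue to a constant. After rescaling $f$, each $b_i$ lies in $\lambda(Z)$ and can be absorbed into $\psi_i$. Then $\tau_{ij}\in Z_\lambda$, and the $\psi_i$ exhibit $(P',\Phi')$ as a twist of $(P,\Phi)$ by a class in $H^1(\Sigma,Z_\lambda)$. This proves that (1) implies (2).

\emph{Step 4: freeness.} Suppose that a class in $H^1(\Sigma,Z_\lambda)$ fixes $(P,\Phi)$. It is then represented by $\psi_j^{-1}\psi_i$, for local automorphisms $\psi_i$ of $(P,\Phi)$. The units $\chi(\psi_i)$ glue to a function on $S_\lambda$, which is constant by \eqref{split}. By Lemma \ref{cent}(3), the $\psi_i$ are central, and they all lie in one coset of $Z_\lambda$. So the class is trivial.

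\emph{Step 5: the converse.} Suppose that $\lambda$ is not primitive. Then there is $\tau\in T\setminus Z$ on which all $\nu\in W\lambda$ take the same value $b$. Choose a regular $t_0\in\ft$ and a form $\omega\in H^0(\Sigma,K)$ with simple zeros $z_1,\dots,z_{2g-2}$. Let $a$ be the image of $t_0\omega$, and take $(P,\Phi)\in\CR_a$.

On $U=\{\omega\ne0\}$ the section $\Phi/\omega$ reduces $P$ to $T$, and automorphisms of $(P,\Phi)$ are maps to $T$. The automorphism $\tau$ acts on $\CL_\lambda$ by the constant $b$. Reglue $(P,\Phi)$ by $\tau$ on a punctured disc around $z_1$. This gives $(P',\Phi')\in\CR_a$ with $\CL'_\lambda\cong\CL_\lambda$.

If the two differed by a central twist, the induced $G/Z$-Higgs bundles would be isomorphic. An isomorphism is a holomorphic map $\psi:U\to T/Z$ such that $\psi\tau^{-1}$ extends over $z_1$, and $\psi$ extends over the other zeros, as automorphisms of $(P/Z,\Phi)$. At the zeros $\Phi$ is regular nilpotent, so these automorphisms are unipotent there. Hence, for each root $\alpha$, the eigenvalue $\alpha(\psi)$ tends to $\alpha(\tau)$ at $z_1$ and to $1$ at the other zeros. It is bounded, hence constant. As $2g-2\ge2$, we get $\alpha(\tau)=1$ for all $\alpha$, which contradicts $\tau\notin Z$. So (2) fails.
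\end{proof}

The weight $t_1$ of $\SO(2n,\C)$ is primitive, and for both $\CI_2$ and $\CI_3$ the group $Z_\lambda$ has order two. This completes the proof of Theorem \ref{thmA}(3).

For $\SL(n,\C)$ we can treat every weight. Put $\Prym(S,\Sigma)=\ker(\Nm:\Pic S\to\Pic\Sigma)$, and identify it with $\CR_a$ through $N=L\otimes K^{(n-1)/2}$.

\begin{corollary}\label{prym}
Let $S$ be any $\SL(n,\C)$-spectral curve, and let $\lambda=\sum_{k<n}c_k\omega_k$ be dominant and non-zero. Put $m=\gcd(c_k)$ and $d=\gcd(n,\sum kc_k/m)$. The homomorphism
\[
\Prym(S,\Sigma)\to\Pic(S_\lambda),\qquad L\mapsto\bigotimes_{c_k\ne0}\Nm_{C_k/S^{[k]}}(p^*L)^{c_k},
\]
has kernel $\{L:\ L^m\in\pi^*\Jac(\Sigma)[d]\}$. For $\lambda=\omega_k$ the kernel has order $\gcd(n,k)^{2g}$.
\end{corollary}

\begin{proof}
The homomorphism is $L\mapsto L^m$ followed by the one for $\lambda/m$. This weight is primitive, and $Z_{\lambda/m}$ is cyclic of order $d$. Apply Theorem \ref{thmC} and \eqref{norm}.
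\end{proof}

\begin{remark}
The other exceptional isogenies, $\SL(2,\C)\to\SO(3,\C)$ and $\mathrm{Sp}(4,\C)\to\SO(5,\C)$, behave differently. The highest weight $\lambda$ of $\C^{2n+1}$ has $m_\lambda^0=q^n$. For regular Higgs bundles over any point of the base, Theorem \ref{thmB} gives
\[
0\to K^{-n}\to P(\C^{2n+1})\to\pi_{\lambda*}\CL_\lambda\to0 .
\]
This weight is not primitive, so $\CL_\lambda$ alone need not determine the Higgs bundle. For generic fibres both facts were found by Hitchin \cite{H3}.
\end{remark}

\begin{remark}\label{sharp2}
Theorem \ref{thmC} fails without regularity. Let $\Phi=0$, and let $E$ come from a representation of $\pi_1\Sigma$ with dense image in $\mathrm{SU}(4)$. Then $E$ and $E^*$ have the same sheaf $\CL_{\omega_2}$, namely $\Lambda^2E$. They do not differ by a point of order two, since some element of the image has a trace that is neither real nor purely imaginary.
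\end{remark}

\subsection{The isogenies on moduli spaces}\label{moduli}
Let $\CI:G\to\SO(2n,\C)$ be $\CI_2$ or $\CI_3$, and put $\Gamma=H^1(\Sigma,\Z_2)$. Let $H$ be $G$ or any of its real forms. Then $H$ contains $\ker\CI$. Write $\CM_H$ for the moduli space of polystable $H$-Higgs bundles. The first sentence of the next statement is standard (compare \cite{Gol}).

\begin{proposition}\label{orbits}
The non-empty fibres of $\CI:\CM_H\to\CM_{\CI(H)}$ are the $\Gamma$-orbits, and the image consists of the Higgs bundles whose complex orthogonal bundle has $w_2=0$. The fibre through a point whose associated $G$-Higgs bundle is regular has $2^{2g}$ elements.
\end{proposition}

\begin{proof}
Non-abelian Hodge theory identifies both spaces with conjugacy classes of reductive representations of $\pi_1\Sigma$ \cite{GGM}. It is compatible with $\CI$ and with $\Gamma$, since Hitchin's equations involve only the Lie algebra. Reductivity is unchanged by $\CI$. As $\CI^{-1}(\CI(H))=H$, a representation lifts to $H$ exactly when it lifts to $G=\mathrm{Spin}(2n,\C)$, that is, when $w_2=0$. Two lifts differ by an element of $\Gamma$, and conjugating elements lift to $H$. The last assertion follows from the freeness in Theorem \ref{thmC}.
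\end{proof}

It remains to locate the fixed points. We follow Narasimhan and Ramanan \cite{NR}; the loci which appear are the endoscopic ones studied by Hausel and Pauly \cite{HP}. For $0\ne\gamma\in\Gamma$, let $\Sigma_\gamma\to\Sigma$ be the corresponding double cover, with involution $\iota$.

\begin{proposition}\label{fixed}
The element $\gamma$ fixes a point of $\CM_G$ over $a$ if and only if there is a map $\Sigma_\gamma\to\hat S$ over $\Sigma$ which intertwines $\iota$ and $\sigma$.
\end{proposition}

\begin{proof}
By Section \ref{products}, such a map is a factorization $F=f\cdot\iota^*f$ over $\Sigma_\gamma$ of the characteristic polynomial, or of both characteristic polynomials in the case of $\CI_2$. So it suffices to consider one Higgs vector bundle $(E,\Phi)$.

Suppose that $(E,\Phi)$ is polystable and fixed by $\gamma$. If a stable summand $E'$ is fixed, the isomorphism $E'\cong E'\otimes\gamma$ can be scaled to have square one. This makes $E'$ a module over $\CO\oplus\gamma$. The other summands come in pairs $E'\oplus(E'\otimes\gamma)$. So $(E,\Phi)$ is the direct image of a Higgs bundle on $\Sigma_\gamma$, whose characteristic polynomial is the required $f$.

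Conversely, given $f$, surjectivity of the Hitchin map on $\Sigma_\gamma$ provides a polystable Higgs bundle of degree zero with characteristic polynomial $f$. Its direct image is polystable of degree zero, has characteristic polynomial $F$, and is fixed by $\gamma$. Twisting by a line bundle of degree zero makes the determinant trivial and preserves these properties.
\end{proof}

Theorem \ref{thmA}(4) follows from Propositions \ref{orbits} and \ref{fixed}.

\end{document}
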